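\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RP}{\mathrm{P}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}

\title{On the nonembedding theorem for \\ 2-torsion lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the $2^e$-torsion lens space of dimension
$2(n+\delta)+1$ does not embed in Euclidean space of dimension
$4n-2\alpha(n)+1$. Here $\alpha(n)$ is the binary digit sum of $n$ and
$\delta=\max\{0,\alpha(n)-e\}$. Gonz\'alez, Landweber, and Shimkus deduced
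this, under a numerical restriction on $n$ and $e$, from separate calculations
in connective $K$-theory and in Brown-Peterson theory. We replace both
calculations by the evaluation of one coefficient of a power series. No
restriction is needed, as Gonz\'alez conjectured. The argument also reproves
Davis' strong nonimmersion theorem for real projective spaces.
\end{abstract}

\noindent{\it MSC:} 57R40, 57R42, 55N22.

\noindent{\it Keywords and phrases:} lens space, Euclidean embedding,
Euler class, Morava $E$-theory, formal group law.

\section{Main results}\label{start}

Write $\alpha(n)$ for the sum of the binary digits of a positive integer $n$,
and $\nu(n)$ for its $2$-adic valuation. The lens space $L^{2m+1}(2^e)$ is the
orbit space of the unit sphere in $\C^{m+1}$ under scalar multiplication by the
$2^e$-th roots of unity, and $\RP^k$ is real projective $k$-space. Embeddings
and immersions are smooth throughout.

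\begin{theorem}\label{main}
Let $n$ and $e$ be any positive integers, and put
$\delta=\max\{0,\alpha(n)-e\}$. Then $L^{2(n+\delta)+1}(2^e)$ neither embeds in
$\R^{4n-2\alpha(n)+1}$ nor immerses in $\R^{4n-2\alpha(n)}$.
\end{theorem}

The nonembedding assertion is the main theorem of Gonz\'alez, Landweber, and
Shimkus~\cite[Theorem~1.1]{GLS}, where it carries the additional hypothesis
\begin{equation}\label{restriction}
e\ge\min\{\alpha(n)-6,\;\alpha(n)+1-2^{\nu(n)}\}.
\end{equation}
Under that hypothesis the nonimmersion assertion is due to
Gonz\'alez~\cite{Gku,GBP}. As recalled in~\cite[Section~1]{GLS}, he conjectured
in~\cite{GBP} that~(\ref{restriction}) is unnecessary. Theorem~\ref{main}
confirms this; we know of no earlier proof. The models for all these results are
the theorems of Davis~\cite{Davis} and Astey~\cite{Astey} on real projective
spaces.

\smallskip
The proof in~\cite{GLS} uses Astey's obstruction~\cite{Astey} to reduce the
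problem to the nonvanishing of an Euler class on the product of a lens space and
a projective space. That nonvanishing is the hard part, and it is quoted from two
papers: the $ku$-calculation of~\cite{Gku} when $\delta=0$, and the
$BP$-calculation of~\cite{GBP} when $\delta>0$. The
restriction~(\ref{restriction}) comes from the latter.

\smallskip
The proof below treats all $n$ and $e$ together and uses no result from these
papers. We work over a local ring in which $2$ is the product of two parameters
$y$ and $b$. Since $\nu\binom{2i-1}{i}=\alpha(i)-1$, the number
$\binom{2i-1}{i}y^{-2i}$ then has a pole of order $2i-\alpha(i)+1$ along $y=0$.
The obstruction turns out to be a sum of terms of this kind. Their pole orders
increase strictly with $i$, so they cannot cancel. In particular, we never need
to know the additive structure of the group containing the Euler class.

\smallskip
Several ingredients have a history. The topological step is a form of Astey's
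argument~\cite{Astey}, which we include in full. The use of height~$2$ goes back
to Davis' calculation with $BP\langle2\rangle$ in~\cite{Davis}; Minowa~\cite{Minowa}
has recently carried that calculation over to odd primes, in order to bound the
topological complexity of lens spaces. The $2$-divisibility of central binomial
coefficients already underlies the nonembedding theorem of Atiyah and
Hirzebruch~\cite{AH} for complex projective spaces. Finally, our local ring is
the one that classifies subgroups of order $2$ of the formal group
(see~\cite{Strickland}), and Lemma~\ref{coordinate} is an explicit case of
Lubin's construction~\cite{Lubin} of the quotient by such a subgroup. What we
add is the evaluation of the obstruction in these terms.

\smallskip
Section~\ref{topology} reduces Theorem~\ref{main} to a statement about power
series, Proposition~\ref{algebra}, which is proved in Section~\ref{series}.
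Section~\ref{projective} derives Davis' theorem from the same proposition. The
other results of~\cite{GLS}, among them the constructions of embeddings, are not
considered here.

\section{Proof of Theorem~\ref{main}}\label{topology}

From now on we fix $n$ and $e$, and set
\[
m=n+\delta,\qquad \ell=2n-\alpha(n),\qquad L=L^{2m+1}(2^e).
\]

Let $E$ be Morava $E$-theory of height $2$ at the prime $2$. We use only the
following standard facts about it (see~\cite{Rezk}). It is a commutative
complex-oriented ring spectrum with coefficients $R[\beta^{\pm1}]$, where
$R=\Z_2[[a]]$ is a power series ring over the $2$-adic integers, in degree $0$,
and $\beta$ has degree $-2$. Use $\beta$ to place the Thom and Euler classes of
complex bundles in degree $0$. The formal group law $x+_Fy$ is then defined over
$R$, and its $2$-series satisfies
\begin{equation}\label{height}
[2](x)\equiv ax^2 \bmod (2,x^3),\qquad [2](x)\equiv x^4 \bmod (2,a,x^5).
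\end{equation}
(This theory is obtained from $BP$ by Landweber's exact functor
theorem~\cite{Landweber}, sending $v_1\mapsto a\beta$, $v_2\mapsto\beta^3$, and
$v_i\mapsto0$ for $i>2$.)

\begin{proposition}\label{algebra}
In $R[[x,y]]$, the element $y^{\ell+1}$ does not belong to the ideal
\[
I=\bigl(\,x^{m+1},\;[2^e](x),\;[2](y),\;y\,(x+_Fy)^m\,\bigr).
\]
\end{proposition}

We postpone the proof, and first recall the cohomology of $X=L\times\RP^\infty$.
Let $\eta$ be the pull-back to $L$ of the Hopf bundle $H$ over $\CP^m$, and let
$\xi$ be the canonical real line bundle over $\RP^\infty$. Denote by $x$ and $y$
the Euler classes of $\eta$ and $\xi_\C=\xi\otimes\C$. The spaces $L$ and
$\RP^\infty$ are the circle bundles of $H^{\otimes2^e}$ over $\CP^m$ and of
$H^{\otimes2}$ over $\CP^\infty$. These bases have no odd $E$-cohomology, and
$[2](y)$ is not a zero divisor, so the Gysin sequences give
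\[
E^0(L)=R[[x]]/(x^{m+1},[2^e](x)),\qquad E^*(\RP^\infty)=E^*[[y]]/([2](y)).
\]
By~(\ref{height}) and Weierstrass division, the second ring is $E^*$-free on
$1,y,y^2,y^3$. Hence the K\"unneth map for $Y\times\RP^\infty$ is an isomorphism
for every finite complex $Y$: it is a map of cohomology theories in $Y$, and an
isomorphism on a point. Thus
\begin{equation}\label{kunneth}
E^0(X)=R[[x,y]]/(x^{m+1},[2^e](x),[2](y)),
\end{equation}
and the kernel of restriction to $L=L\times\{*\}$ is generated by $y$.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $L$ embeds in $\R^{2\ell+1}$, or immerses in
$\R^{2\ell}\subset\R^{2\ell+1}$, and let $N$ be its normal bundle in
$\R^{2\ell+1}$. In either case the zero section from $L$ to the Thom space $L^N$
is homotopic to the constant map at the base point. For an embedding, this is
because it factors through the Pontryagin-Thom collapse $\R^{2\ell+1}\to L^N$.
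For an immersion in $\R^{2\ell}$, it is because $N$ has a nowhere zero section.

Adding a trivial line to the tangent bundle of $L$ gives $(m+1)\eta$, so
$N\oplus(m+1)\eta$ is trivial of real rank $2\ell+2$. Tensoring with $\xi$, we
get an isomorphism of real bundles over $X$,
\[
V\oplus W\cong(\ell+1)\xi_\C,\quad\text{where }\;V=N\otimes\xi,\quad
W=(m+1)(\eta\otimes_\C\xi_\C).
\]
The bundle $W$ is complex, so multiplication by its Thom class $U_W$ is an
isomorphism $\widetilde E^0(X^V)\to\widetilde E^0(X^{V\oplus W})$. The Thom class
of $(\ell+1)\xi_\C$ can therefore be written as $U\cdot U_W$ with
$U\in\widetilde E^0(X^V)$. Pulling back along the zero sections yields
\[
y^{\ell+1}=\chi\cdot(x+_Fy)^{m+1}\quad\text{in }E^0(X),
\]
where $\chi$ is the pull-back of $U$. Over $L$ the bundle $V$ is $N$, so $\chi$
restricts to zero on $L$ by the first paragraph. Hence $y$ divides $\chi$. In
view of~(\ref{kunneth}) this puts $y^{\ell+1}$ in $I$, contrary to
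Proposition~\ref{algebra}.
\end{proof}

\section{Proof of Proposition~\ref{algebra}}\label{series}

We construct a linear functional that sends $I$ into a certain module $M$, and
check that its value on $y^{\ell+1}$ is not in $M$. There are three steps.

\medskip
Step 1. {\em Factoring the number $2$.}
Define $b\in R[[y]]$ by $[2](y)=y(2-yb)$, and put
\[
S=R[[y]]/(2-yb).
\]
By~(\ref{height}), $b\equiv a\bmod(2,y)$. So $2,y,b$ is a regular system of
parameters for $R[[y]]$, and so is $2-yb,\,y,\,b$. It follows that $S$ is a
complete regular local ring, in particular a domain, with maximal ideal
$\m=(y,b)$ and with $S/(y)=\mathbb{F}_2[[b]]$. In $S$ we have
\[
2=yb\qquad\text{and}\qquad[2](y)=0.
\]
Inside the fraction field $K$ of $S$, consider the $S$-submodule
\[
M=S[1/y]+S[1/b].
\]

\begin{lemma}\label{pole}
The element $1/(yb)$ is not in $M$.
\end{lemma}

\begin{proof}
Otherwise write $1/(yb)=A/y^r+B/b^s$ with $A,B\in S$, $r,s\ge1$, and $r$ as small
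as possible. Then $y^{r-1}b^{s-1}=Ab^s+By^r$. If $r>1$, reduction modulo $y$
shows that $y$ divides $A$, against minimality. If $r=1$, it shows that $b^s$
divides $b^{s-1}$ in $\mathbb{F}_2[[b]]$, which is false.
\end{proof}

Step 2. {\em Factoring the $2^e$-series.}
We choose a coordinate in which translation by $y$ becomes a reflection.

\begin{lemma}\label{coordinate}
There is a series $u\in1+xS[[x]]$ such that, on setting $t=x/u$ (so that
$S[[x]]=S[[t]]$) and $z=t(y-t)$, we have
\[
x+_Fy=u\,(y-t)\qquad\text{and}\qquad[2](x)=z\,\theta(z)
\]
for some series $\theta(Z)=b+\theta_1Z+\theta_2Z^2+\cdots$ in $S[[Z]]$ with
$\theta_1\equiv1\bmod\m$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the continuous $S$-algebra endomorphism of $S[[x]]$ with
$\sigma(x)=x+_Fy$. Since $[2](y)=0$, it is an involution and fixes $[2](x)$.
Now $\sigma(x)\equiv x+y\bmod xy$ and $2x=ybx$, so
\[
x+\sigma(x)=yu\quad\text{with }u\in1+xS[[x]].
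\]
The left side is fixed by $\sigma$, hence so is $u$. Dividing by $u$ gives
$\sigma(t)=\sigma(x)/u=y-t$. This proves the first formula, and shows that
$\sigma$ fixes $z$.

Repeated Weierstrass division by $t^2-yt=-z$ expresses $[2](x)$ as
$P(z)+t\,Q(z)$, with $P,Q\in S[[Z]]$. Invariance under $\sigma$ gives
$(y-2t)Q(z)=0$, so $Q(z)=0$. Setting $t=0$ gives $P(0)=0$, so
$P(Z)=Z\theta(Z)$ for some $\theta$. The coefficients of $t$ in
$[2](x)=z\theta(z)$ show that $2=y\,\theta(0)$, that is, $\theta(0)=b$. Finally,
modulo $(\m,t^5)$ the same equation reads $t^4\equiv\theta_1t^4$,
by~(\ref{height}).
\end{proof}

\begin{lemma}\label{divisor}
The series $[2^e](x)$ has a divisor $g$ in $S[[t]]$ which is invertible in
$S[1/b][[t]]$, with
\[
\frac1g=\sum_{j\ge0}c_j\,b^{-e-j}z^j,\qquad\text{every $c_j$ being a unit of }S.
\]
\end{lemma}

\begin{proof}
Regard $z$ as a series in $x$, without constant term, and let $z_j$ be the result
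of substituting $[2^j](x)$ for $x$ in it. Then $[2^j](x)$ divides $z_j$, and
$[2^{j+1}](x)=z_j\,\theta(z_j)$ by Lemma~\ref{coordinate}. By induction,
$[2^e](x)$ is divisible by
\[
g=\theta(z)\,\theta(z_1)\cdots\theta(z_{e-1}).
\]
For $j\ge1$, $z_j$ is a power series over $S$, without constant term, in
$[2](x)=z\theta(z)$. Therefore $g=G(z)$, where
\[
G(Z)=\theta(Z)\prod_{j=1}^{e-1}\bigl(b+Z\theta(Z)\,r_j(Z)\bigr)
\quad\text{for some }r_j\in S[[Z]].
\]
Put $Z=bT$. Modulo $b^2S[[T]]$ we have $\theta(bT)\equiv b(1+\theta_1T)$, hence
$bT\theta(bT)\equiv0$, so each of the other $e-1$ factors is congruent to $b$.
Thus $G(bT)=b^eh(T)$ with $h\in S[[T]]$ and $h\equiv1+T\bmod\m$. Writing
$1/h=\sum c_jT^j$, we get $c_j\equiv(-1)^j\bmod\m$, and the lemma follows.
\end{proof}

Step 3. {\em Extracting a coefficient.}
Define an $S$-linear map $\lambda\colon S[[t]]\to K$ by
\[
\lambda(f)=\text{the coefficient of $t^m$ in }\;\frac{f}{y\,(y-t)^m\,g}\in K[[t]].
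\]
It vanishes on multiples of $t^{m+1}$, takes multiples of $g$ into $S[1/y]$, and
takes multiples of $y(y-t)^m$ into $S[1/b]$. By Lemmas~\ref{coordinate}
and~\ref{divisor}, the image of $I$ in $S[[t]]$ lies in the ideal generated by
these three elements. So it is enough to prove that
$\lambda(y^{\ell+1})\notin M$.

Expand $1/g$ as in Lemma~\ref{divisor}. Only the terms with $j\le m$ contribute.
For $j=m-i$ we have $z^j/(y-t)^m=t^{m-i}/(y-t)^i$. The coefficient of $t^m$ in
this series is $1$ if $i=0$, and is $\binom{2i-1}{i}y^{-2i}$ if $i\ge1$, by the
binomial theorem. Hence
\[
\lambda(y^{\ell+1})=c_m\,y^\ell b^{-e-m}
+\sum_{i=1}^m c_{m-i}\binom{2i-1}{i}\,y^{\ell-2i}\,b^{\,i-e-m}.
\]
The first summand is in $S[1/b]$. Legendre's formula $\nu(i!)=i-\alpha(i)$ shows
that $\binom{2i-1}{i}=\frac12\binom{2i}{i}$ is an odd multiple of
$2^{\alpha(i)-1}=(yb)^{\alpha(i)-1}$. Consequently
\begin{equation}\label{sum}
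\lambda(y^{\ell+1})\equiv\sum_{i=1}^m\frac{\varepsilon_i}{y^{p_i}\,b^{q_i}}
\pmod M,
\end{equation}
where the $\varepsilon_i$ are units of $S$, and
\[
p_i=2i-\alpha(i)-\ell+1,\qquad q_i=m-i+e-\alpha(i)+1.
\]
The $p_i$ are strictly increasing, since $2i-\alpha(i)=\nu((2i)!)$. Moreover
$1\le n\le m$, and
\[
p_n=1,\qquad q_n=\delta+e-\alpha(n)+1\ge1.
\]

Let $k\le m$ be the largest index with $q_k\ge1$. Then $k\ge n$, so $p_k\ge1$ as
well. Multiply the sum in~(\ref{sum}) by the element $y^{p_k-1}b^{q_k-1}$ of $S$.
The terms with $i>k$ have $q_i\le0$, and land in $S[1/y]$. The terms with $i<k$
have $p_i\le p_k-1$, and land in $S[1/b]$. The remaining term becomes
$\varepsilon_k/(yb)$, which is not in $M$ by Lemma~\ref{pole}. Therefore
$\lambda(y^{\ell+1})\notin M$, and Proposition~\ref{algebra} is proved.\qed

\begin{remark}
The numerical data in Theorem~\ref{main} are exactly what is needed for the
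$n$-th term of~(\ref{sum}) to occur and to have both poles. It occurs when
$m\ge n$. It has a pole along $b=0$ when $m\ge n+\alpha(n)-e$, and these two
inequalities account for $\delta$. It has a pole along $y=0$ when
$\ell\le2n-\alpha(n)$, which accounts for the Euclidean dimension.
\end{remark}

\section{Lens spaces vs.~real projective spaces}\label{projective}

Section~\ref{topology} produced a multiple of $y(x+_Fy)^{m+1}$, whereas
Proposition~\ref{algebra} allows any multiple of $y(x+_Fy)^m$. When $e=1$, the
spare factor lets us lower the dimension of the manifold by one. This gives the
main theorem of~\cite{Davis}.

\begin{corollary}[Davis]
For $n\ge1$, the space $\RP^{2(n+\alpha(n)-1)}$ does not immerse in
$\R^{4n-2\alpha(n)}$.
\end{corollary}

\begin{proof}
Take $e=1$, so that $m=n+\alpha(n)-1$ and $L=\RP^{2m+1}$. The composite
$S^{2m+1}\to\RP^{2m+1}\to\RP^{2m+1}/\RP^{2m}$ has degree $\pm2$, and $R$ is
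torsion-free. Hence $\widetilde E^1(\RP^{2m+1}/\RP^{2m})\to E^1(\RP^{2m+1})$ is
injective, and the exact sequence of the pair gives
$E^0(\RP^{2m+1})\cong E^0(\RP^{2m})$. So~(\ref{kunneth}) also describes
$E^0(\RP^{2m}\times\RP^\infty)$.

Suppose that $\RP^{2m}$ immerses in $\R^{2\ell}$, and let $N$ be its normal bundle
in $\R^{2\ell+1}$. If $\xi'$ is the canonical line bundle over $\RP^{2m}$, then
the tangent bundle plus a trivial line is $(2m+1)\xi'=\xi'\oplus m\eta$. Thus
$(N\oplus\xi')\oplus m\eta$ is trivial of rank $2\ell+2$, and $N\oplus\xi'$ has a
nowhere zero section. Repeat the proof of Theorem~\ref{main} with $N\oplus\xi'$
in place of $N$ and $m\eta$ in place of $(m+1)\eta$. It gives
$y^{\ell+1}=\chi\cdot(x+_Fy)^m$ with $\chi$ divisible by $y$, contrary to
Proposition~\ref{algebra}.
\end{proof}

\end{document}
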